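\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Uq}{U_q(\mathfrak{g})}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\az}{\triangleright}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}

\title{The Isospectral $q$-Deformation of a Spin Manifold\\[6pt] with Nonabelian Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Matrix elements between highest weight vectors are used to deform an arbitrary closed Riemannian spin manifold $M$ along an arbitrary isometric action of a compact simply connected Lie group. For each $0<q\leq 1$ this gives a regular $\Uq$-equivariant spectral triple whose Dirac operator is the undeformed one. The $C^*$-algebras form a continuous field with fibre $C(M)$ at $q=1$. They are generated by quantized functions, which have the classical multiplicities and multiply classically up to $O(1-q)$ in operator norm. For $q$ near $1$ the index pairing is the classical one. The real structure satisfies the commutant and first order conditions up to $O(1-q)$, and also, for every $q$, modulo an ideal of negligible operators.
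\end{abstract}

\section{Introduction}

Isospectral deformations have come into noncommutative geometry in two ways. Connes and Landi~\cite{CL} showed that \emph{every} spin manifold with an isometric torus action can be deformed while its Hilbert space and Dirac operator are kept fixed; the symmetry is then twisted by an abelian cocycle~\cite{Si}. For the Drinfeld--Jimbo quantum groups, isospectral Dirac operators were instead found for particular spaces: $SU_q(2)$~\cite{DLSSV}, the equatorial Podle\'s sphere~\cite{DLPS}, the orthogonal sphere $S^4_q$~\cite{DDL}, and then, by Neshveyev and Tuset~\cite{NT}, all the groups $G_q$ and their quotients by Poisson--Lie subgroups. All these spaces are homogeneous. In the first three the real structure obeys the usual axioms only up to infinitesimals, and D'Andrea, D\k{a}browski and Landi asked in~\cite{DDL} how general the features of such examples are.

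One would like a theorem for the Drinfeld--Jimbo groups which, like that of Connes and Landi, puts no condition on the manifold, the invariant metric or the action. The obstacle is that the Drinfeld twist is not a cocycle, so that twisting with it destroys associativity (see~\cite{BM}). No other method can avoid this altogether: the functions on the Poincar\'e sphere cannot be deformed to any $SU_q(2)$-$C^*$-algebra with the same multiplicities. In this paper we show that the obstacle has size $1-q$ \emph{in operator norm}, and that once this error is allowed the general theorem holds.

Let $G$ be a compact simply connected Lie group acting by isometries on a closed Riemannian spin manifold $M$. We make $\Uq$ act on the $L^2$-spinors, commuting with the Dirac operator $D$, and we attach to each $G$-finite smooth function $f$ a bounded operator $\pi_q(f)$. These operators form a self-adjoint $\Uq$-module with exactly the classical multiplicities, and
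$$
\|\pi_q(f)\pi_q(g)-\pi_q(fg)\|=O(1-q)\;,\qquad
\|\pi_q(f)\|\to\|f\|_\infty\;,\qquad
\|[D,\pi_q(f)]\|\to\|[D,f]\|
$$
as $q\to1$. The algebra $\A_q$ which they generate and the same operator $D$ form a regular equivariant spectral triple. It has a real structure in a weakened sense, as in the examples above. To our knowledge, no construction of isospectral spectral triples with Drinfeld--Jimbo symmetry was available for general actions, or even for general invariant metrics on a homogeneous space.

The algebra $\A_q$ is in general larger than the span of the $\pi_q(f)$, as the Poincar\'e sphere shows it must be. What is deformed without change of size is an operator system, in the spirit of~\cite{CvS}. The same concession is made in Li's quantization of almost Poisson manifolds~\cite{Li}, which involves neither a quantum group nor a Dirac operator. We do not compute the $K$-theory or the dimension spectrum of $\A_q$.

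The construction uses neither the Drinfeld twist nor the Kazhdan--Lusztig equivalence. A tensor operator is determined by its matrix elements between highest weight vectors~\cite{PRV}. In the canonical basis the constraints on these elements do not involve $q$, so we simply keep them, up to a normalization. Products are then governed by the fusion operators of Etingof and Varchenko~\cite{EV}, which satisfy the linear equation of Arnaudon, Buffenoir, Ragoucy and Roche~\cite{ABRR}. We derive a two-sided form of that equation, valid also on the walls of the Weyl chamber, and prove that its solution is Lipschitz in $q$ \emph{uniformly in the highest weight}. All the norm estimates come from this.

\bigskip

Sections~\ref{sec:pre} and~\ref{sec:hopf} fix the notation and list the facts we quote. Sect.~\ref{sec:ten} contains the uniform estimate, and Sect.~\ref{sec:quant} the map $\pi_q$ and the continuous field. In Sect.~\ref{sec:D} we deform any $G$-equivariant spectral triple, commutative or not, and we compute the semiclassical bracket and the index pairing. In Sect.~\ref{sec:ex} we recover the generators of $S^4_q$ modulo compact operators and discuss the Poincar\'e sphere. The real structure is treated in Sect.~\ref{sec:real}.

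\section{Some preliminaries}\label{sec:pre}

We follow the terminology of~\cite[Sect.~2]{DDL}. A \emph{spectral triple} $(\A,\HH,D)$ consists of a unital $*$-algebra $\A\subset\B(\HH)$ and a self-adjoint operator $D$ with compact resolvent, such that $[D,a]$ is bounded for $a\in\A$. In the even case there is also a grading $\gamma$. The triple is \emph{regular} if $\A$ and $[D,\A]$ lie in the domain of all powers of $\delta=[|D|,\cdot\,]$.

The triple is \emph{equivariant} under a Hopf $*$-algebra $\mathcal U$ if $\mathcal U$ is $*$-represented on a dense subspace, commutes with $D$ and $\gamma$, and preserves $\A$ under the action $x\az a=x_{(1)}aS(x_{(2)})$. A real structure $J$ is equivariant if it is the antiunitary part of an antilinear operator $T$ with $Tx=S(x)^*T$ for $x\in\mathcal U$.

Throughout, $G$ is a compact, connected and simply connected Lie group with complexified Lie algebra $\g$. It acts by isometries on a closed Riemannian spin manifold $M$. The action lifts to the spinor bundle, and the resulting unitary representation commutes with $D$, with $\gamma$ and with the charge conjugation $J$. We write $\A(M)$ for the algebra of smooth functions whose translates span a finite dimensional space. It is dense in $C(M)$.

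\section{The Hopf algebra $\Uq$ and its modules}\label{sec:hopf}

Let $\alpha_i$ be the simple roots and $\rho$ the half sum of the positive roots. The invariant form is normalized so that short roots have squared length $2$. For a weight $\lambda$ put
$$
\lambda_i:=2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)\;,\qquad c(\lambda):=(\lambda,\lambda+2\rho)\;.
$$
We write $q=e^{-\hbar}$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. All estimates are uniform for $q$ in an arbitrary fixed interval $[q_0,1]$ with $q_0>0$. `Analytic' means real analytic in $q>0$, including at $q=1$.

The Hopf $*$-algebra $\Uq$ has generators $K_i^{\pm1}$, $E_i$ and $F_i=E_i^*$, with the conventions of~\cite{DDL}. On vectors of weight $\nu$ the element $K_i$ acts as $q^{(\alpha_i,\nu)/2}$, and
$$
\Delta E_i=E_i\otimes K_i+K_i^{-1}\otimes E_i\;,\qquad
\Delta F_i=F_i\otimes K_i+K_i^{-1}\otimes F_i\;,\qquad S(E_i)=-q_iE_i\;.
$$
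For $q=1$ we mean $U(\g)$, with $K_i=1$. We also use $e_i:=K_i^{-1}E_i$ and $f_i:=F_iK_i^{-1}$, for which
\begin{equation}\label{eq:cop}
\Delta e_i=e_i\otimes1+K_i^{-2}\otimes e_i\;,\qquad \Delta f_i=f_i\otimes1+K_i^{-2}\otimes f_i\;.
\end{equation}
Lusztig's $v,E_i,F_i,\tilde K_i$ in~\cite{Lu} are our $q^{-1},e_i,F_iK_i,K_i^{-2}$. We need five standard facts.

\begin{itemize}
\item[(F1)] For each dominant weight $\lambda$ there is a vector space $V_\lambda$ which, for every $q>0$, is the irreducible module of highest weight $\lambda$. In its canonical basis the matrices of $E_i$ and $F_i$ have entries in $\Z[q,q^{-1}]$, invariant under $q\mapsto q^{-1}$~\cite[14.4.11, 19.3]{Lu}. We call $v_\lambda$ and $v_\lambda^-$ the highest and lowest basis vectors. They are unit vectors for the ($q$-dependent) invariant inner product.

\item[(F2)] The subspaces $F_i^kV_\lambda$ and $E_i^kV_\lambda$ do not depend on $q$. Indeed, for generic $q$ they are spanned by part of the canonical basis~\cite[14.3.2, 21.1.2]{Lu}, and for every $q>0$ their dimensions are determined by the character.

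\item[(F3)] Let $\lambda^*=-w_0\lambda$. There is an antilinear map $j:V_\lambda\to V_{\lambda^*}$, independent of $q$ and antiunitary for every $q$, which reverses weights and satisfies $jE_i=-F_ij$, $jF_i=-E_ij$. On basis vectors of weight $\nu$ it is $(-1)^{\mathrm{ht}(\lambda-\nu)}$ times the bijection of canonical bases in~\cite[21.1.2]{Lu}.

\item[(F4)] There are elements $Z_\beta$, indexed by the nonzero sums $\beta$ of simple roots, such that $\sum_\beta Z_\beta$ acts on the weight space $V_\kappa[\theta]$ as
\begin{equation}\label{eq:cas}
(e^{\hbar t}-1)/\hbar\;,\qquad t=c(\kappa)-c(\theta)\;.
\end{equation}
Each $Z_\beta$ is a linear combination, with analytic coefficients, of monomials $f_{i_1}\cdots f_{i_k}e_{j_1}\cdots e_{j_k}$ with $\sum\alpha_{i_r}=\sum\alpha_{j_r}=\beta$. In fact $1+\hbar\sum Z_\beta$ is the quantum Casimir operator~\cite[6.1]{Lu}. Its nonconstant terms are divisible by $\hbar$ by the product formula for the quasi-$R$-matrix~\cite[8.30]{Ja}. At $\hbar=0$ the eigenvalue is $t$, by continuity.

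\item[(F5)] There are invertible operators $T_i$ on finite dimensional modules, analytic in $q$, which commute with module maps and reflect weights in $\alpha_i$. If $y$ has weight $\theta$ and $E_iy=0$, then
$$
T_iy=(-q_i^{-1/2})^{\theta_i}F_i^{(\theta_i)}y\;,\qquad T_i(x\otimes y)=T_ix\otimes T_iy\;,
$$
where $F_i^{(m)}$ is the divided power. These are the operators $T''_{i,1}$ of~\cite[5.2.2, 5.3.4]{Lu}.
\end{itemize}

Now let $\HH$ be any unitary representation of $G$. It is the completion of the algebraic sum
$$
\VV=\bigoplus\nolimits_\lambda V_\lambda\otimes\HH_\lambda\;,
$$
where the $\HH_\lambda$ are Hilbert spaces. By (F1), $\VV$ carries a $*$-representation of $\Uq$ for an inner product depending on $q$. The square roots of the Gram matrices of the $V_\lambda$ identify the completion with $\HH$, and we make this identification tacitly.

Operators of the form $\bigoplus1\otimes x_\lambda$ are called \emph{invariant}. They are the same for all $q$, and we also view them as operators on $\HH^+:=\bigoplus\HH_\lambda$. We embed $\HH_\lambda$ in $\VV$ as $v_\lambda\otimes\HH_\lambda$, and let $P$ be the orthogonal projection onto $\HH^+$. Thus $E_iP=0=PF_i$. The \emph{symbol} of an operator $T$ is
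$$
\sigma(T):=PTP\;,
$$
regarded as an operator on $\HH^+$.

\section{Tensor operators and their symbols}\label{sec:ten}

\subsection{Tensor operators}

Below, $V$ and $W$ are modules built from finitely many $V_\lambda$'s, so that they are defined for all $q$ on fixed vector spaces, with fixed norms and bases of weight vectors.

\begin{df}
A \emph{tensor operator of type $(V,W)$} is a linear map $a:V\otimes W\to\mathrm{End}(\VV)$, with values bounded on each $V_\lambda\otimes\HH_\lambda$, such that $v\otimes\xi\otimes w\mapsto a(v\otimes w)\xi$ is a $\Uq$-module map $V\otimes\VV\otimes W\to\VV$. It is a \emph{left} operator of type $V$ if $W=\C$, and a \emph{right} operator of type $W$ if $V=\C$.
\end{df}

Equivalently, $a$ respects weights and, for $X=E_i$ or $F_i$,
\begin{equation}\label{eq:cov}
X\,a(v\otimes w)=a(Xv\otimes K_iw)K_i+a(K_i^{-1}v\otimes K_iw)X+a(K_i^{-1}v\otimes Xw)K_i^{-1}\;.
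\end{equation}
Put $j_qv:=q^{(\rho,\nu)}jv$ for $v$ of weight $\nu$. Taking adjoints in \eqref{eq:cov} shows that
\begin{equation}\label{eq:adj}
a^\dag(j_qv\otimes j_{1/q}w):=a(v\otimes w)^*
\end{equation}
is again a tensor operator.

\begin{lemma}\label{le:WE}
The map $a\mapsto s=\sigma\circ a$ is a bijection from the left operators of type $V$ onto the linear families $s(v)$ such that $s(v)$ maps $\HH_\lambda$ boundedly to $\HH_{\lambda+\nu}$ for $v\in V[\nu]$, and
$$
s(F_i^{\lambda_i+1}V)\,\HH_\lambda=0\qquad\text{for all }i,\lambda\;.
$$
For $V=V_\eta$ these conditions do not depend on $q$, and for fixed $s$ the operator $a$ is analytic in $q$ on each $V_\lambda\otimes\HH_\lambda$.
\end{lemma}

\begin{proof}
This is the description of intertwiners from~\cite{PRV}. By complete reducibility, taking the coefficient of $v_\mu$ identifies $\mathrm{Hom}_{\Uq}(V\otimes V_\lambda,V_\mu)$ with the dual of the weight $\mu$ part of $(V\otimes V_\lambda)/\sum_if_i(V\otimes V_\lambda)$. By \eqref{eq:cop}, this quotient is defined by the relations $v\otimes f_iy=-f_iK_i^2v\otimes y$. As a module over the algebra generated by the $f_i$, the space $V_\lambda$ has generator $v_\lambda$ and relations $f_i^{\lambda_i+1}v_\lambda=0$. Hence $v\mapsto v\otimes v_\lambda$ identifies the quotient with $V/\sum_iF_i^{\lambda_i+1}V$. Tensoring with $\B(\HH_\lambda,\HH_\mu)$ gives the bijection.

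Independence of $q$ is (F2). The intertwiner attached to a fixed functional is, for each $q$, the unique solution of a finite linear system with analytic coefficients, so it is analytic.
\end{proof}

\subsection{Computing the symbol of a product}

Fix two types $(V,W)$ and $(V',W')$, and put $N=V\otimes W$, $N'=V'\otimes W'$. For tensor operators $a,b$ of these types, let $\sigma a\cdot\sigma b$ be the linear map $n\otimes n'\mapsto\sigma(a(n))\sigma(b(n'))$. The letter $C$ stands for constants depending only on the types and on $q_0$. In particular they are independent of $\lambda$ and of $\HH$.

\begin{prop}\label{pr:prod}
There are operators $\Phi_\lambda(q)$ on $N\otimes N'$ such that, for all $a,b$,
\begin{equation}\label{eq:prod}
\sigma\bigl(a(n)b(n')\bigr)=(\sigma a\cdot\sigma b)\bigl(\Phi_\lambda(q)(n\otimes n')\bigr)\qquad\text{on }\HH_\lambda\;.
\end{equation}
They have the following properties.
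\begin{itemize}
\item[(i)] $\Phi_\lambda(q)-1$ strictly raises the weight in $N'$, and
$$
\|\Phi_\lambda(q)\|\leq C\;,\qquad\|\Phi_\lambda(q)-\Phi_\lambda(q')\|\leq C|\hbar-\hbar'|\;.
$$
\item[(ii)] If $W=\C$, then $\Phi_\lambda(q)-1=\sum_i\Psi_i$, where $\|\Psi_i\|\leq C/(1+\lambda_i)$ and $\Psi_i$ has range in $F_iV\otimes N'$. If $W'=\C$, the same holds with ranges in $N\otimes E_iV'$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\xi\in\HH_\lambda$, and let $\zeta\in\VV$ have weight $\theta$. From \eqref{eq:cop}, $e_i\xi=0$ and $Pf_i=0$ we obtain
\begin{align}
e_i\,b(n')\xi&=b\bigl((e_i\otimes1+q^{-(\alpha_i,\lambda)}K_i^{-2}\otimes e_i)n'\bigr)\xi\;,\label{eq:r1}\\
P\,a(n)f_i\zeta&=-P\,a\bigl((f_iK_i^2\otimes1+q^{-(\alpha_i,\theta)}1\otimes f_i)n\bigr)\zeta\;.\label{eq:r2}
\end{align}
Let $\Pi_\kappa$ be the projection onto $V_\kappa\otimes\HH_\kappa$, and set
$$
m_\kappa(n\otimes n'):=P\,a(n)\,\Pi_\kappa\,b(n')\xi\;.
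$$
The left side of \eqref{eq:prod}, applied to $\xi$, is $\sum_\kappa m_\kappa(n\otimes n')$. Only dominant $\kappa=\lambda+\nu'$ with $\nu'$ a weight of $N'$ contribute.

Insert $Z_\beta$ next to $\Pi_\kappa$. Since $\Pi_\kappa$ commutes with $\Uq$, we can move the $e$'s to the right by \eqref{eq:r1} and the $f$'s to the left by \eqref{eq:r2}. Each weight $\theta$ met on the way is $\lambda$ plus a weight determined by $n'$ and the monomial. Therefore
\begin{equation}\label{eq:ins}
P\,a(n)Z_\beta\Pi_\kappa b(n')\xi=\sum_{0\leq\beta'\leq2\beta}e^{\hbar(\beta',\lambda)}\,m_\kappa\bigl(Z_{\beta,\beta'}(n\otimes n')\bigr)\;.
\end{equation}
Here the $Z_{\beta,\beta'}\in\mathrm{End}(N\otimes N')$ are analytic in $q$, do not depend on $\lambda$, and raise the weight in $N'$ by $\beta$. If $W=\C$ or $W'=\C$, one of the two rules has no second term, and only $\beta'\leq\beta$ occur.

Let $n'$ have weight $\nu$, and put $\theta=\lambda+\nu$. There are three cases. If $\theta$ is not a weight of $V_\kappa$, then $m_\kappa(n\otimes n')=0$. If $\theta=\kappa$, then $m_\kappa(n\otimes n')=\sigma(a(n))\sigma(b(n'))\xi$; this expression vanishes when $\theta$ is not dominant. In the remaining case $\beta_0:=\kappa-\theta>0$, and
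\begin{equation}\label{eq:t}
t:=c(\kappa)-c(\theta)=2(\beta_0,\lambda)+c(\nu')-c(\nu)
\end{equation}
is an integer. It is positive, because $|\theta+\rho|<|\kappa+\rho|$ for every weight $\theta\neq\kappa$ of $V_\kappa$. Comparing \eqref{eq:cas} with \eqref{eq:ins} gives
\begin{equation}\label{eq:rec}
m_\kappa(n\otimes n')=\sum_{0<\beta\leq\beta_0}\sum_{\beta'}g_{t,(\beta',\lambda)}(\hbar)\,m_\kappa\bigl(Z_{\beta,\beta'}(n\otimes n')\bigr)\;,\qquad
g_{t,x}(\hbar):=\frac{\hbar\,e^{\hbar x}}{e^{\hbar t}-1}\;,
\end{equation}
with $g_{t,x}(0)=1/t$.

The weight in $N'$ rises at each step, so the iteration of \eqref{eq:rec} stops after a bounded number of steps. This proves \eqref{eq:prod}, with $\Phi_\lambda(q)-1$ a sum of boundedly many nonempty products of operators $g_{t,x}Z_{\beta,\beta'}$, restricted to weight spaces. Which products occur depends on $\lambda$ but not on $q$.

For (i) it is now enough to bound $g_{t,x}$ and its derivative. By \eqref{eq:t} we have $t\geq1$ and $0\leq x\leq t+C$. Suppose first that $x\leq t$. Put $\tau=1-x/t\in[0,1]$ and $u(s)=s/(1-e^{-s})$, so that
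$$
g_{t,x}(\hbar)=t^{-1}u(s)\,e^{-\tau s}\;,\qquad s=\hbar t\;.
$$
Since $0\leq u'\leq1$ and $u\leq1+s$, we get
$$
0\leq g_{t,x}\leq1+\hbar\;,\qquad|g'_{t,x}|\leq1+\tau(1+s)e^{-\tau s}\leq3\;.
$$
If $x>t$, we use $g_{t,x}=e^{\hbar(x-t)}g_{t,t}$ with $x-t\leq C$. This proves (i).

In (ii) we have $x\leq(\beta_0,\lambda)\leq t/2+C$, and so
$$
g_{t,x}(\hbar)\leq\frac{C\hbar}{2\sinh(\hbar t/2)}\leq\frac Ct\;.
$$
By \eqref{eq:t} and $t\geq1$, this is at most $C/(1+\lambda_i)$ whenever $\alpha_i\leq\beta$. Consider the factor $g_{t,x}Z_{\beta,\beta'}$ applied last in one of our products. If $W=\C$, then by \eqref{eq:r2} each monomial in $Z_{\beta,\beta'}$ has range in $F_iV\otimes N'$ for some $\alpha_i\leq\beta$. If $W'=\C$, then by \eqref{eq:r1} it has range in $N\otimes E_iV'$ for some $\alpha_i\leq\beta$. Collecting terms according to $i$ gives (ii).
\end{proof}

The symbol controls the whole operator, in the following sense.

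\begin{lemma}\label{le:norm}
Let $a$ be a tensor operator, and let $s_a$ be the invariant operator given on $\HH^+$ by $\sum_n\sigma(a(n))\sigma(a(n))^*$, where $n$ runs over the fixed basis of $N$. Then $a(n)a(n)^*\leq Cs_a$ for every basis vector $n$. In particular,
$$
\max\nolimits_n\|a(n)\|\leq C\max\nolimits_n\|\sigma(a(n))\|\;.
$$
\end{lemma}

\begin{proof}
Let $R=\sum a(n)a(n)^*$, the sum being over a basis which is orthonormal for the $\Uq$-invariant inner product. This is the composition of a module map with its adjoint, so it is invariant and determined by $\sigma(R)$. Apply Proposition~\ref{pr:prod} to $a$ and $a^\dag$. On each $\HH_\lambda$ it expresses $\sigma(R)$ as a combination of the $\sigma(a(n))\sigma(a(n'))^*$ with coefficients bounded by $C$. The Cauchy--Schwarz inequality gives $R\leq Cs_a$.
\end{proof}

\section{The quantization map}\label{sec:quant}

Let $\B_q$ be the span of the values of those left operators whose values are bounded on $\HH$. Left operators of type $V$ are the module maps $V\to\mathrm{End}(\VV)$ for the action $\az$. Hence $\B_q$ is a $\Uq$-module $*$-algebra, and
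$$
\B_q=\bigoplus\nolimits_\eta V_\eta\otimes\mathrm{Hom}_{\Uq}(V_\eta,\B_q)\;.
$$
The summand $\eta=0$ is the $C^*$-algebra of bounded invariant operators. The algebra $\B_1$ consists of all $G$-finite bounded operators.

\begin{df}\label{df:pi}
Let $a:V_\eta\to\B_1$ be $G$-equivariant. Let $a_q$ be the left operator of type $V_\eta$ for $\Uq$ given by Lemma~\ref{le:WE} and
$$
\sigma(a_q(v))=\sigma(a(d_qv))\;,\qquad d_qv:=q^{(c(\nu)-(\eta,\eta))/4}\,v\quad\text{for }v\in V_\eta[\nu]\;.
$$
The \emph{quantization map} is the linear map on $\B_1$ defined by $\pi_q(a(v)):=q^{-(\rho,\nu)/2}a_q(v)$.
\end{df}

The powers of $q$ are chosen so that $\pi_q$ preserves adjoints and has the first order term found in Proposition~\ref{pr:poisson}.

\begin{thm}\label{th:quant}
The map $\pi_q$ is a unital linear bijection $\B_1\to\B_q$, with $\pi_1=\id$. It satisfies $\pi_q(T^*)=\pi_q(T)^*$, and $\pi_q(xTy)=x\pi_q(T)y$ for bounded invariant $x,y$. For $S,T$ in a fixed finite sum of isotypic components of $\B_1$,
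\begin{equation}\label{eq:mult}
\|\pi_q(T)\|\leq C\|T\|\;,\qquad\|\pi_q(S)\pi_q(T)-\pi_q(ST)\|\leq C(1-q)\|S\|\,\|T\|\;.
\end{equation}
More generally, $S*_qT:=\pi_q^{-1}(\pi_q(S)\pi_q(T))$ stays in a fixed finite sum of isotypic components, and
\begin{equation}\label{eq:lip}
\|S*_qT-S*_{q'}T\|\leq C|\hbar-\hbar'|\,\|S\|\,\|T\|\;.
\end{equation}
\end{thm}

\begin{proof}
By Lemmas~\ref{le:WE} and~\ref{le:norm}, for each $q$ the bounded left operators of type $V_\eta$ correspond to one and the same space of bounded symbols, with uniformly equivalent norms. So $\pi_q$ is a bijection onto $\B_q$. Any $T$ as in the statement is a sum of boundedly many terms $a(v)$ with $\|a\|\leq C\|T\|$ and $v$ a basis vector; the maps $a$ are obtained by integrating the translates of $T$ against matrix coefficients of $G$. This gives the first bound. The identity $\sigma(xTy)=x\sigma(T)y$ gives the bimodule property.

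For $v$ of weight $\nu$, formula \eqref{eq:adj} gives
$$
\sigma\bigl((a_q)^\dag(jv)\bigr)=q^{-(\rho,\nu)}\sigma(a_q(v))^*=q^{(c(-\nu)-(\eta,\eta))/4}\,\sigma(a^\dag(jv))\;.
$$
Thus $(a_q)^\dag=(a^\dag)_q$. It follows that $\pi_q(a(v)^*)=q^{(\rho,\nu)/2}(a_q)^\dag(jv)=\pi_q(a(v))^*$.

Now let $a,b$ have types $V_\eta,V_{\eta'}$. Then $v\otimes w\mapsto a_q(v)b_q(w)$ is a left operator of type $V_\eta\otimes V_{\eta'}$. By Proposition~\ref{pr:prod}(i), its symbol is a Lipschitz function of $\hbar$ in operator norm, with constant $C\|a\|\|b\|$. Here we use that a symbol of given weight maps distinct $\HH_\lambda$'s to orthogonal subspaces, so that its norm is the supremum of the norms of its restrictions.

The intertwiners in the proof of Lemma~\ref{le:WE} give a module isomorphism $V_\eta\otimes V_{\eta'}\simeq\bigoplus_kV_{\eta_k}$ which is analytic in $q$. The restriction of our product to the $k$-th summand equals $(z^{k,q})_q$ for a unique $G$-equivariant map $z^{k,q}:V_{\eta_k}\to\B_1$. The symbol of $z^{k,q}$ is Lipschitz in $\hbar$. By Lemma~\ref{le:norm} at $q=1$, so is $z^{k,q}$ itself. This proves \eqref{eq:lip}. Taking $q'=1$ and applying $\pi_q$ gives the second bound in \eqref{eq:mult}.
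\end{proof}

To pass to $C^*$-algebras we use a known consequence of coamenability, whose proof we recall.

\begin{lemma}\label{le:coam}
Every unital $*$-homomorphism $\varrho$ from $\B_q$ to a $C^*$-algebra is contractive.
\end{lemma}

\begin{proof}
The $C^*$-algebra $C(G_q)$ has a faithful Haar state $\varphi$ and a bounded counit $\varepsilon$~\cite[Thm.~2.7.14]{NTb}. The action $\az$ integrates to the coaction $\alpha(T)=U(T\otimes1)U^*$ on $\B_q$, where $U$ is the unitary representation of $G_q$ on $\HH$. The map $\mathbb E=(\id\otimes\varphi)\alpha$ is positive, with values in the $C^*$-algebra of invariant operators.

Put $\tilde\varrho=(\varrho\otimes\id)\alpha$, and let $X\in\B_q$ be a positive operator. For every $Y\in\B_q$,
$$
(\id\otimes\varphi)\tilde\varrho(Y^*XY)=\varrho\bigl(\mathbb E(Y^*XY)\bigr)\geq0\;.
$$
Choose polynomials $Y$ in $X$ such that $\tilde\varrho(Y)$ tends to the negative part $y$ of $\tilde\varrho(X)$. We get $(\id\otimes\varphi)(y^3)\leq0$, so $y=0$. Applying $\id\otimes\varepsilon$ gives $\varrho(X)\geq0$. Now take $X=\|T\|^2-T^*T$.
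\end{proof}

\begin{prop}\label{pr:cont}
For $T_1,\ldots,T_m\in\B_1$ and any noncommutative polynomial $p$, the function $q\mapsto\|p(\pi_q(T_1),\ldots,\pi_q(T_m))\|$ is continuous on $(0,1]$.
\end{prop}

\begin{proof}
By \eqref{eq:lip}, the operator in question is $\pi_q(T(q))$, where $T(q)$ is norm continuous in a fixed finite sum of isotypic components. By \eqref{eq:mult} it is enough to treat $\|\pi_q(T)\|$ for constant $T$. This function is lower semicontinuous, since $\pi_q(T)$ is continuous in $q$ on each $V_\lambda\otimes\HH_\lambda$.

If $q_k\to q$, then by \eqref{eq:lip} the map $\pi_q(T)\mapsto(\pi_{q_k}(T))_k$ is a $*$-homomorphism from $\B_q$ to $\prod_k\B(\HH)/\bigoplus_k\B(\HH)$. Lemma~\ref{le:coam} gives $\limsup\|\pi_{q_k}(T)\|\leq\|\pi_q(T)\|$.
\end{proof}

\section{The Dirac operator on the deformed manifold}\label{sec:D}

\begin{thm}\label{th:main}
Let $(\A,\HH,D)$ be a spectral triple with a unitary action of $G$ commuting with $D$ (and with $\gamma$), such that $\A$ is a $G$-stable subalgebra of $\B_1$. For instance, take the canonical triple of $M$ with $\A=\A(M)$. For $0<q\leq1$, let $\A_q$ be the algebra generated by $\pi_q(\A)$, and $A_q$ its norm closure.
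\begin{itemize}
\item[(a)] $(\A_q,\HH,D)$ is a $\Uq$-equivariant spectral triple, with the same operator $D$. It is even, or regular, if the original triple is.
\item[(b)] $\pi_q(\A)$ is a unital self-adjoint $\Uq$-submodule of $\A_q$, with the same multiplicities as $\A$.
\item[(c)] The $A_q$ form a continuous field of $C^*$-algebras over $(0,1]$, with sections generated by the $\pi_q(a)$, and $A_1$ is the closure of $\A$.
\item[(d)] Every polynomial identity among elements $a\in\A$, commutators $[D,a]$ and $\gamma$ holds for $\pi_q(a)$, $[D,\pi_q(a)]$ and $\gamma$ up to $O(1-q)$ in operator norm. The function $q\mapsto\|[D,\pi_q(a)]\|$ is continuous.
\end{itemize}
\end{thm}

\begin{proof}
Part (b) follows from Definition~\ref{df:pi} and Theorem~\ref{th:quant}. It implies that $\A_q$ is a $\Uq$-module $*$-algebra. The operators $D$ and $\gamma$ are invariant, so they commute with $\Uq$, and $\gamma$ commutes with $\pi_q(\A)$.

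Let $L$ be $D$ or $|D|$, and let $T\in\B_1$ have bounded commutator with $L$. This is equivalent to $\|e^{isL}Te^{-isL}-T\|=O(|s|)$. By Theorem~\ref{th:quant} the same bound holds for $\pi_q(T)$, so $[L,\pi_q(T)]$ is bounded. Between two isotypic components, a left operator is a finite sum of intertwiners tensored with operators $\HH_\lambda\to\HH_\mu$. The map $\pi_q$ changes only the first factors, and the commutator only the second. Hence
\begin{equation}\label{eq:comm}
[D,\pi_q(T)]=\pi_q([D,T])\;,\qquad\delta(\pi_q(T))=\pi_q(\delta(T))\;,
\end{equation}
whenever the right sides are defined. Together with the Leibniz rule, this proves (a). Part (c) is Proposition~\ref{pr:cont}. Part (d) follows from \eqref{eq:comm}, \eqref{eq:mult} and Proposition~\ref{pr:cont}.
\end{proof}

\noindent{\bf Remark:} Part (d) applies in particular to the Clifford relations among the $[D,f]$. Note also that $\mathbb E(\pi_q(T))$ is the $G$-average of $T$. So the averaged zeta functions $\tr(\mathbb E(\pi_q(T))|D|^{-s})$ are exactly the classical ones.

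\bigskip

From now on $\A=\A(M)$. Choose root vectors $E_\alpha,F_\alpha\in\g$, for $\alpha>0$, with $(E_\alpha,F_\alpha)=1$. The direction of the deformation is the bracket defined by the classical $r$-matrix,
$$
\{f,g\}:=\sum\nolimits_{\alpha>0}\bigl((F_\alpha\az f)(E_\alpha\az g)-(E_\alpha\az f)(F_\alpha\az g)\bigr)\;.
$$
It need not satisfy the Jacobi identity.

\begin{prop}\label{pr:poisson}
For $f,g\in\A(M)$, the operators $\hbar^{-1}[\pi_q(f),\pi_q(g)]$ are uniformly bounded, and they converge strongly to $\{f,g\}$ as $q\to1$.
\end{prop}

\begin{proof}
Boundedness follows from \eqref{eq:mult}, so we may work on a fixed $V_\lambda\otimes\HH_\lambda$, modulo $\hbar^2$. By (F1) the matrices of $E_i$ and $F_i$ are constant to this order. Let $h_i$ act on weight $\nu$ as $(\alpha_i,\nu)$, and put $r=\sum_\alpha(E_\alpha\otimes F_\alpha-F_\alpha\otimes E_\alpha)$. For $X=E_i$ or $F_i$, with $\Delta_1$ the classical coproduct, one has the usual relation
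$$
\Delta X\equiv\Delta_1X-\tfrac\hbar2(X\otimes h_i-h_i\otimes X)=\Delta_1X-\tfrac\hbar2[\Delta_1X,r]\;.
$$
So, for a classical $a$ of type $V_\eta$, the family
$$
a'(v):=a(v)-\tfrac\hbar2\sum\nolimits_\alpha\bigl(a(E_\alpha v)F_\alpha-a(F_\alpha v)E_\alpha\bigr)
$$
satisfies \eqref{eq:cov} modulo $\hbar^2$.

We have $Pa(u)F_\alpha P=-\sigma(a(F_\alpha u))$, and $2\sum F_\alpha E_\alpha$ acts on $V_\eta[\nu]$ as $c(\eta)-c(\nu)$. Hence $\sigma(a'(v))\equiv q^{(c(\nu)-c(\eta))/4}\sigma(a(v))$. The derivative of $a_q-q^{(\rho,\eta)/2}a'$ at $\hbar=0$ is thus a classical left operator with zero symbol, and it vanishes. Therefore
$$
\pi_q(f)\equiv f+\hbar f'-\tfrac\hbar2\sum\nolimits_\alpha\bigl((E_\alpha\az f)F_\alpha-(F_\alpha\az f)E_\alpha\bigr)
$$
for some function $f'$. Taking commutators gives the claim.
\end{proof}

In particular the order $1-q$ in \eqref{eq:mult} cannot be improved. Next we show that the deformed geometry retains the Atiyah--Singer index of every vector bundle, equivariant or not.

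\begin{prop}\label{pr:index}
Let $\dim M$ be even. Every projection $e\in\mathrm{Mat}_k(C(M))$ extends to a continuous section of projections $e_q\in\mathrm{Mat}_k(A_q)$ for $q$ near $1$, and the index pairing of $[e_q]$ with $(\A_q,\HH,D)$ equals the index of $D$ twisted by $e$. In odd dimension the same holds for invertible matrices.
\end{prop}

\begin{proof}
Choose a self-adjoint $x\in\mathrm{Mat}_k(\A(M))$ close to $e$. By \eqref{eq:mult}, $\|\pi_q(x)^2-\pi_q(x)\|<\frac14$ for $q$ in some interval $I=[q_1,1]$. The spectral projections of $\pi_q(x)$ for $(\frac12,\infty)$ form a continuous section whose value at $1$ is close to $e$. Conjugating by a continuous section of unitaries close to $1$, and shrinking $I$, we get a section with $e_1=e$.

The families $\pi_q(f)$ are bounded and $*$-strongly continuous, so the sections of the field act on the Hilbert module $C(I,\HH)$. Let $F=D(1+D^2)^{-1/2}$, and let $p_R$ be the spectral projection of $|D|$ for $[0,R]$. Since $[F,f]$ is compact, $p_R[F,f]p_R\to[F,f]$ in norm. By Theorem~\ref{th:quant}, $[F,\pi_q(f)]=\pi_q([F,f])$ is then the uniform limit of the norm continuous finite rank families $p_R\pi_q([F,f])p_R$.

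Thus $F$ commutes with all sections modulo compact operators on $C(I,\HH)$. The index of the family $e_qFe_q$ is an element of $K_0(C(I))=\Z$, and its evaluations at all points of $I$ agree. In odd dimension one applies the same argument to a section of invertible matrices.
\end{proof}

\section{The $4$-sphere and the Poincar\'e sphere}\label{sec:ex}

Take $M=S^4$ and $G=\mathrm{Spin}(5)$. Let $x_0,x_1,x_2$ be the generators of $\A(S^4_q)$ in the spinor representation of~\cite[Thm.~6.5]{DDL}, and let $y_0,y_1,y_2$ be the coordinate functions obtained from them at $q=1$. The Hilbert space, the action of $U_q(so(5))$ and the Dirac operator of~\cite{DDL} are those of Theorem~\ref{th:main}.

\begin{prop}
There are constants $c_k(q)>0$ such that $|D|\bigl(x_k-c_k(q)\pi_q(y_k)\bigr)$ is bounded, for $k=0,1,2$.
\end{prop}

\begin{proof}
The highest weight vectors are $\xi_l^\pm=|l,\frac12,l;\frac12\rangle_\pm$. The formulae of~\cite{DDL} give, for every $0<q\leq1$,
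$$
\sigma(x_2)\xi^\pm_l=q^{-3/2}\sqrt{[2l+1]/[2l+4]}\;\xi^\pm_{l+1}=\bigl(1+O(l^{-1})\bigr)\xi^\pm_{l+1}\;,
$$
together with $\sigma(x_1)=0$ and $\sigma(x_0)\xi_l^\pm=O(l^{-1})\xi_l^\pm$.

Let $V_\eta$ be the vector representation, so that $(\rho,\eta)=3$ and $v^-_\eta=F_2F_1^{(2)}F_2v_\eta$. Let $\hat x$ be the left operator with $\hat x(v_\eta)=x_2$, and let $a$ be its value at $q=1$. The action on the generators gives $\hat x(v_\eta^-)=q^{-3}x_2^*$. By Definition~\ref{df:pi}, the symbol of $q^{-3/2}a_q$ is $\sigma(y_2)$ at $v_\eta$ and $q^{-3}\sigma(y_2)^*$ at $v^-_\eta$. So all five components of the symbol of $\hat x-q^{-3/2}a_q$ are $O(l^{-1})$. Now apply Lemma~\ref{le:norm} to $|D|(\hat x-q^{-3/2}a_q)$.
\end{proof}

On $S^4$, then, a compact correction of the quantized coordinates generates an algebra with the classical multiplicities. In general no correction does. The following is a consequence of the classification by De Commer and Yamashita~\cite{DCY}; see also~\cite{EO}.

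\begin{prop}
Let $\Gamma\subset SU(2)$ be a nonabelian finite subgroup, and let $0<q<1$. No action of $SU_q(2)$ on a unital $C^*$-algebra has the same multiplicities as $C(SU(2)/\Gamma)$.
\end{prop}

\begin{proof}
Such an action would be ergodic. By~\cite{DCY} it would give a connected graph with a base vertex, and positive weights on the oriented edges, such that opposite edges have inverse weights and the weights leaving each vertex add up to $q+q^{-1}$. The number of closed walks of length $k$ at the base vertex is the dimension of the space of equivariant maps from $(\C^2)^{\otimes k}$ to the algebra, namely $|\Gamma|^{-1}\sum_{g\in\Gamma}(\mathrm{tr}\,g)^k$.

The spectral measure of the adjacency matrix at the base vertex therefore has finite support, with maximum $2$. So the graph is finite and has norm $2$. It is bipartite because $-1\in\Gamma$. The base vertex is a leaf because $\Gamma$ acts irreducibly on $\C^2$. A cycle or a double edge would be a proper subgraph of norm $2$, which is impossible, so the graph is a tree.

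On a tree the weights are the ratios of the values of a positive function on the vertices. This function is an eigenvector with eigenvalue $q+q^{-1}>2$, a contradiction.
\end{proof}

\section{The real structure}\label{sec:real}

Since $J$ commutes with $G$, Schur's lemma gives $J=\bigoplus j\otimes J_\lambda$, with antiunitaries $J_\lambda:\HH_\lambda\to\HH_{\lambda^*}$. By (F3) the same map of $\VV$ is antiunitary for every $q$, and we keep it as the real structure. The sign of $J^2$ and the relations with $D$ and $\gamma$ are then the classical ones. The operator $\bigoplus j_q\otimes J_\lambda$ intertwines $x$ with $S(x)^*$ and has antiunitary part $J$, so $J$ is equivariant.

If $b$ is a left operator of type $V_\eta$, conjugating \eqref{eq:cov} by $J$ shows that $b^\circ(jw):=Jb(w)J^{-1}$ is a right operator of type $V_{\eta^*}$.

\begin{lemma}\label{le:refl}
There are operators $t_q$ on $V_{\eta^*}$, analytic in $q$ and with $t_1=1$, such that $\sigma((b_q)^\circ(w))=\sigma(b^\circ(t_qw))$ for every equivariant $b:V_\eta\to\B_1$.
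\end{lemma}

\begin{proof}
Define $\sigma^-$ like $\sigma$, using $v_\lambda^-$ in place of $v_\lambda$. Then $\sigma(JXJ^{-1})$ is the conjugate of $\sigma^-(X)$ by an antiunitary of $\HH^+$ which does not depend on $q$. So we need to express $\sigma^-$ through $\sigma$.

Let $T=T_{i_m}\cdots T_{i_1}$ correspond to a reduced expression of $w_0$. Each vector $T_{i_{k-1}}\cdots T_{i_1}v_\lambda$ is killed by $E_{i_k}$. By (F5),
$$
T(w\otimes v_\lambda)=Tw\otimes Tv_\lambda\;,\qquad Tv_\lambda=\chi(\lambda)\,v_\lambda^-\;,
$$
where $\chi(\lambda)=\prod_k(-q_{i_k}^{-1/2})^{(s_{i_{k-1}}\cdots s_{i_1}\lambda)_{i_k}}$ is a character of the weight lattice. Since $T$ commutes with module maps, every left operator $z$ satisfies
$$
\sigma^-(z(Tw))=\chi(\nu)\,\sigma(z(w))\qquad\text{for }w\in V_\eta[\nu]\;.
$$
Thus $\sigma^-\circ z=\sigma\circ z\circ u_q$, where $u_q$ is an invertible operator on $V_\eta$, analytic in $q$. Applying this to $b_q$ and to $b$ gives $\sigma^-(b_q(w))=\sigma^-(b(u_1^{-1}d_qu_qw))$. We take $t_q=j\,u_1^{-1}d_qu_q\,j^{-1}$.
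\end{proof}

Let $a$ and $b$ be classical left operators whose values satisfy $[a(v),b^\circ(w)]=0$ for all $v,w$. Both orders of the product of a left and a right operator are module maps, so
\begin{equation}\label{eq:k}
k_q(v\otimes w):=[a_q(v),(b_q)^\circ(w)]
\end{equation}
is a tensor operator, with $k_1=0$.

\begin{thm}\label{th:realnorm}
For all $f,g\in\A(M)$,
$$
\bigl\|[\pi_q(f),J\pi_q(g)J^{-1}]\bigr\|=O(1-q)\;,\qquad
\bigl\|[[D,\pi_q(f)],J\pi_q(g)J^{-1}]\bigr\|=O(1-q)\;.
$$
\end{thm}

\begin{proof}
By Proposition~\ref{pr:prod}(i) and Lemma~\ref{le:refl}, the symbol of $k_q$ is Lipschitz in $\hbar$ in operator norm. It vanishes at $\hbar=0$, so $\|k_q\|=O(\hbar)$ by Lemma~\ref{le:norm}. Apply this with $b$ taking values in $\A(M)$, and $a$ in $\A(M)$ or in $[D,\A(M)]$, and use \eqref{eq:comm}.
\end{proof}

We now fix $q$. Let $p_R$ be the spectral projection of $|D|$ for $[0,R]$, as before.

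\begin{df}
We call $\I$ the set of bounded operators $X$ such that $XX^*\leq s$ for some bounded invariant operator $s$ with $\tr(s\,p_R)/\tr(p_R)\to0$ as $R\to\infty$.
\end{df}

These operators are negligible for the noncommutative integral. The class $\I$ is a linear space, stable under right multiplication by bounded operators and under conjugation by $J$.

\begin{lemma}\label{le:ideal}
$\I$ is stable under left multiplication by $\A_q$, $[D,\A_q]$ and $J\A_qJ^{-1}$.
\end{lemma}

\begin{proof}
It is enough to multiply by the values of a tensor operator $z$ with $z(n)$ and $\delta(z(n))$ bounded. Summing over an orthonormal basis, the operator $s'=\sum_nz(n)\,s\,z(n)^*$ is invariant and dominates each $z(n)XX^*z(n)^*$. Inserting $1=p_{2R}+(1-p_{2R})$, we find
$$
\tr\bigl(z(n)s\,z(n)^*p_R\bigr)\leq2\|z(n)\|^2\,\tr(s\,p_{2R})+2\|s\|\,\|(1-p_{2R})z(n)^*p_R\|^2\,\tr(p_R)\;.
$$
The last norm is at most $\|\delta(z(n))\|/R$, and $\tr(p_{2R})=O(\tr(p_R))$ by Weyl's law.
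\end{proof}

Choose an orthonormal basis $(\xi_k)$ of $\HH^+$ made of eigenvectors of $D$, with $\xi_k\in\HH_{\mu(k)}$. We regard the $\xi_k$ as classical spinors. For a bounded sequence $z_k$ put
$$
\mathrm{Av}_R(z_k):=\tr(p_R)^{-1}\sum\nolimits_{p_R\xi_k=\xi_k}\dim V_{\mu(k)}\;z_k\;.
$$
For invariant $s$ one has $\mathrm{Av}_R\langle\xi_k,s\xi_k\rangle=\tr(s\,p_R)/\tr(p_R)$.

\begin{lemma}\label{le:weyl}
If $f\in E_i\az C^\infty(M)+F_i\az C^\infty(M)$, then $\mathrm{Av}_R\bigl((1+\mu(k)_i)^{-2}\|\bar f\xi_k\|^2\bigr)\to0$.
\end{lemma}

\begin{proof}
Consider the pseudodifferential operators $A$ of order zero with scalar principal symbol. Any limit of the states $A\mapsto\mathrm{Av}_R\langle\xi_k,A\xi_k\rangle$ vanishes on compact operators. So every sequence $R\to\infty$ has a subsequence along which these states converge to the integral of the principal symbol against a probability measure $m$ on $S^*M$. By the local Weyl law for invariant $A$, the $G$-average of $m$ is the normalized Liouville measure. Thus $G$-invariant Borel sets of Liouville measure zero are $m$-null.

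Let $\varpi:T^*M\to\g^*$ be the moment map, so that $\varpi(X)$ is the principal symbol of $X\in\g$. Since $E_\alpha\xi_k=0$, the functions $\varpi(E_\alpha)$ vanish $m$-almost everywhere, and by conjugation so do the $\varpi(F_\alpha)$.

Let $Y=h_i(1+D^2)^{-1/2}$, and let $\psi\geq0$ be a continuous function equal to $1$ near $0$. Each $\xi_k$ is an eigenvector of $Y$, and $\mu(k)_i\to\infty$ along those $k$ for which $\psi(Y)\xi_k\neq\xi_k$. Hence
$$
(1+\mu(k)_i)^{-2}\|\bar f\xi_k\|^2\leq\|\bar f\,\psi(Y)\xi_k\|^2+o(1)\;.
$$
Shrinking the support of $\psi$, we bound the upper limit of our averages by $\int_{\{\varpi(h_i)=0\}}|f|^2\,dm$. It remains to show that this integral is zero.

We use an argument of Duflo and Vergne~\cite{DV}. For $\omega\in T_x^*M$ let $B_\omega(X,X')=\varpi_\omega([X,X'])$, a skew form on $\g$ depending linearly on $\omega$. Call $\omega$ generic if $B_\omega$ has the largest rank attained on $T^*_xM$. The other covectors form a proper algebraic cone in each fibre, and a $G$-invariant set, so they are $m$-null.

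Let $\omega$ be generic and $\mathfrak z=\ker B_\omega$. Every $B_{\omega'}$ with $\omega'\in T_x^*M$ vanishes on $\mathfrak z\times\mathfrak z$, for otherwise $B_{\omega+s\omega'}$ would have larger rank for small $s\neq0$. This means that the vector fields of $[\mathfrak z,\mathfrak z]$ vanish at $x$. If $\varpi_\omega$ vanishes on all root vectors and on $h_i$, then $\mathfrak z$ contains $E_i,F_i,h_i$. So $E_i$ and $F_i$ lie in $[\mathfrak z,\mathfrak z]$, and $f(x)=0$.
\end{proof}

\begin{thm}\label{th:realideal}
For every $0<q\leq1$ and all $x,y\in\A_q$,
$$
[x,JyJ^{-1}]\in\I\;,\qquad[[D,x],JyJ^{-1}]\in\I\;.
$$
\end{thm}

\begin{proof}
By Lemma~\ref{le:ideal} and the Leibniz rule we may take $x,y\in\pi_q(\A(M))$. After conjugating the second commutator by $J$, it is enough to show that the values of $k_q$ in \eqref{eq:k} lie in $\I$ when $a:V\to\A(M)$ has functions as values, and $b$ takes values in $\A(M)$ or $[D,\A(M)]$.

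By Proposition~\ref{pr:prod}(i), $\Phi_\lambda(1)$ is unipotent and has a uniformly bounded inverse. Use \eqref{eq:prod} first at $q$, then Lemma~\ref{le:refl}, and then \eqref{eq:prod} at $1$. On $\HH_\lambda$ this shows that $\sigma(a_q(v)(b_q)^\circ(w))$ is the image of
$$
\Phi_\lambda(1)^{-1}(d_q\otimes t_q)\,\Phi_\lambda(q)\,(v\otimes w)
$$
under the linear map $u\otimes w'\mapsto\sigma(a(u)b^\circ(w'))$.

Now $\Phi_\lambda(1)^{-1}=1-(\Phi_\lambda(1)-1)\Phi_\lambda(1)^{-1}$, and $d_q$ preserves the subspaces $F_iV$, which are independent of $q$. By Proposition~\ref{pr:prod}(ii), the displayed vector is $d_qv\otimes t_qw$ plus a sum over $i$ of vectors of norm at most $C/(1+\lambda_i)$ whose first factor lies in $F_iV$. The same holds for the product in the opposite order, with $E_iV$ in place of $F_iV$.

The two leading terms cancel, because $a$ and $b^\circ$ commute. So on $\HH_\lambda$ the symbol of $k_q(v\otimes w)$ is a combination, with bounded coefficients, of the operators
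$$
(1+\lambda_i)^{-1}\,\sigma\bigl(a(u)b^\circ(w')\bigr)\;,
$$
where $u$ runs over a fixed basis of $E_iV+F_iV$. This symbol shifts $\lambda$ by a bounded amount. Taking adjoints, we obtain
$$
\langle\xi_k,s_{k_q}\xi_k\rangle\leq C\|b\|^2\sum\nolimits_{i}\sum\nolimits_u(1+\mu(k)_i)^{-2}\,\|a(u)^*\xi_k\|^2\;,
$$
with $s_{k_q}$ as in Lemma~\ref{le:norm}. By Lemma~\ref{le:weyl}, $\tr(s_{k_q}p_R)/\tr(p_R)\to0$. Lemma~\ref{le:norm} now shows that the values of $k_q$ belong to $\I$.
\end{proof}

\end{document}
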